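\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\arcsech}{\operatorname{arcsech}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\sc Diagonalization of the two-weight finite Hilbert transform\\ on two adjacent intervals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract.
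The interior problem of tomography leads to the finite Hilbert transform (FHT) between two intervals. For adjacent intervals with Lebesgue measure, Katsevich and Tovbis diagonalized the FHT by means of a commuting differential operator. We put an arbitrary finite measure on each interval and assume only that the FHT is bounded. We construct integral operators $U_1,U_2$ that diagonalize it, and show that its singular value spectrum is always simple. We then find a necessary and sufficient condition for the spectral data to be of Szeg\H o class, in which case the absolutely continuous spectrum is $[0,1]$, as it is for Lebesgue measure. For two weights that are bounded above and below near the common endpoint, the condition is expressed explicitly through the weights. In particular, the absolutely continuous spectrum is $[0,1]$ if $w_j-1\in L^p(dx/|x|)$, $j=1,2$, with $1\le p\le2$. For every $p>2$ it can be empty.

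\medskip
\noindent{\bf Key words:} interior problem of tomography, finite Hilbert transform, two weights, diagonalization, sum rule

\noindent{\bf AMS Subject Classifications:} 44A15, 47A10, 47A55, 47B35.

\section{Introduction}

When the Gelfand-Graev formula is applied to truncated tomographic data, a function on one interval has to be recovered from its Hilbert transform on another. The instability of this task is governed by the singular value spectrum of the corresponding finite Hilbert transform (FHT). The spectrum is discrete if the intervals are separated \cite{kt12} or overlap \cite{ak14}. For adjacent intervals $(a_1,0)$ and $(0,a_2)$, Katsevich and Tovbis \cite[Theorem 3.1]{kt16} constructed isometric integral operators $U_1,U_2$ that turn the FHT into a multiplication operator with continuous spectrum, and found the asymptotics of the multiplier. Bertola, Blackstone, Katsevich and Tovbis \cite{bbkt19} made this diagonalization explicit. Unions of touching intervals are treated in \cite{bkt22,bbkt22}.

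These papers concern Lebesgue measure. Their tools, a commuting differential operator and a Riemann-Hilbert problem with piecewise constant jumps, depend on that choice. Nonuniform noise and missing or sampled data lead to other measures. Let $\mu_1,\mu_2$ be arbitrary nonzero finite Borel measures on $[a_1,0)$ and $(0,a_2]$, and let
\begin{equation}\label{H}
\CH:L^2(\mu_1)\to L^2(\mu_2),\qquad (\CH f)(y)=\frac1\pi\int\frac{f(x)\,d\mu_1(x)}{x-y}.
\end{equation}
We assume that $\CH$ is bounded; a criterion is given in \cite[Corollary 3.7]{hyt}. If $\mu_2$ is the mirror image of $\mu_1$, then $\CH$ reduces to a positive Hankel operator. In that case Pushnitski and Treil \cite{pt25} proved that the spectrum is simple (see also \cite{mpt}), and Pushnitski \cite{pu26} obtained an eigenfunction expansion. The absolutely continuous spectrum of such operators was found under short-range assumptions by Howland \cite{how} and Yafaev \cite{ya13}. For two unrelated measures this reduction is not available.

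In this paper we show that the diagonalization of \cite{kt16} holds for every bounded operator \eqref{H} (Theorem~\ref{t-diag}). The spectral data are a scalar measure $\rho$ and an analytic function $\theta$ with positive real part, which records the difference between the two measures. Next we determine when these data satisfy the conditions of Szeg\H o and Lieb-Thirring type. Let $s_n(\e)$ be the singular values of the FHT obtained by opening a gap $(-\e,\e)$ between the intervals. The quantity
\begin{equation}\label{Phi}
\Phi(\e)=\ln\frac1\e-\sum_n\bigl(4\pi s_n(\e)-\pi^2s_n(\e)^2\bigr)
\end{equation}
is always bounded below as $\e\to0$, and the conditions hold if and only if it is bounded above (Theorem~\ref{t-sum}). For weights that are bounded above and below near $0$, we convert this into explicit necessary and sufficient conditions on the weights (Theorem~\ref{t-expl}). For arbitrary measures our explicit necessary and explicit sufficient conditions differ, and the exact criterion is the one in terms of \eqref{Phi}. Finally, $p=2$ is the exact threshold for the survival of the absolutely continuous spectrum under $L^p(dx/|x|)$ perturbations of the weights (Corollary~\ref{c-L2} and Theorem~\ref{t-sharp}).

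As in \cite{mpt,pt25,pu26}, we start from a rank-one commutation relation. The use of trace formulas to detect absolutely continuous spectrum is due to Deift and Killip \cite{dk}. Theorem~\ref{t-sum} is modeled on the theorem of Killip and Simon for Jacobi matrices \cite{ks}, and we follow their scheme of a step-by-step sum rule combined with semicontinuity of entropy. Theorem~\ref{t-sharp} uses sparse perturbations in the manner of Pearson \cite{pe} and a category argument in the manner of Simon \cite{si}.

The paper is organized as follows. Section~\ref{s-var} introduces a variational problem that takes over the role of the commuting operator. Section~\ref{s-gen} contains the diagonalization and the criterion for general measures. The explicit conditions are derived in Section~\ref{s-expl}, and the case $p>2$ is treated in Section~\ref{s-abs}. Two auxiliary lemmas are proved in Sections~\ref{s-step} and~\ref{s-bures}.

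\section{A substitute for the commuting differential operator}\label{s-var}

\subsection{Notation and elementary bounds}

After a dilation we may assume $|a_j|\le1$. Put $\mu(E)=\mu_1(-E)/\pi$ and $\nu=\mu_2/\pi$. Then $-\CH$ is unitarily equivalent to
\[
A:L^2(\mu)\to L^2(\nu),\qquad (Af)(y)=\int\frac{f(x)\,d\mu(x)}{x+y}.
\]
A \emph{pair} $(\mu,\nu)$ will always mean two nonzero finite measures on $(0,1]$ for which $A$ is bounded. Lebesgue measure corresponds to $\mu_0=dx/\pi$ on $(0,1]$.

We write $(f,h)=\int fh$ for the bilinear pairing, $\|\mu\|$ for the total mass, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. A superscript $\e$ denotes restriction of the measures to $[\e,1]$, and a subscript $\e$ denotes restriction to $(0,\e)$. Thus
\[
\Phi(\e)=\pi^2\|A^\e\|_2^2-4\pi\|A^\e\|_1+\ln(1/\e).
\]
Let $X,Y$ be multiplication by the variable in $L^2(\mu),L^2(\nu)$, and let $T=A^*A$. The commutation relation is
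\begin{equation}\label{comm}
YAf+AXf=(f,\one)\one .
\end{equation}

Set $P_\mu(\e)=\int\e(x+\e)^{-2}d\mu$. The kernel of $A$ dominates the rank-one kernel $\e/((x+\e)(y+\e))$. Therefore
\begin{equation}\label{A2}
P_\mu(\e)P_\nu(\e)\le\|A\|^2,\qquad\text{and also}\qquad \|\mu_\e\|\le4\e P_\mu(\e).
\end{equation}
Summing the norms of the rank-one terms in $1/(x+y)=\sum_n(\e-x)^n/(y+\e)^{n+1}$ gives
\begin{equation}\label{off}
\|A:L^2(\mu_\e)\to L^2(\nu^\e)\|_1\le2\bigl(\|\mu_\e\|P_{\nu^\e}(\e)/\e\bigr)^{1/2}\le4\|A\|.
\end{equation}
The same holds with $\mu$ and $\nu$ interchanged. If $\eta$ is a finite measure on $[\e,\delta]$, the expansion in powers of $\delta-y$ shows that the operator $A_\eta:L^2(\mu)\to L^2(\eta)$ with kernel $1/(x+y)$ has singular values
\begin{equation}\label{decay}
s_{n+1}(A_\eta)\le\frac\delta\e\Bigl(1-\frac\e\delta\Bigr)^n\bigl(\|\eta\|P_\mu(\delta)/\delta\bigr)^{1/2},\qquad n\ge0.
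\end{equation}

\subsection{The variational problem}

For $u>0$ and real $f\in L^2(\mu)$ put $e(f)=Y^{-1/2}(\one-AX^{1/2}f)$, and define
\begin{equation}\label{g}
g(u)=\min_f\bigl(u\|f\|^2+\|e(f)\|^2\bigr).
\end{equation}
Call $f$ admissible if $e(f)\in L^2(\nu)$. By \eqref{comm}, $f=X^{1/2}v$ is admissible whenever $(v,\one)=1$, and then $e(f)=Y^{1/2}Av$. The admissible functions form a translate of the domain $D$ of the closed operator $B=Y^{-1/2}AX^{1/2}$. Hence there is a unique minimizer $f_u$, and $g(u)>0$. With $e_u=e(f_u)$ we have
\begin{equation}\label{EL}
u(f_u,h)=(e_u,Bh),\quad h\in D;\qquad g(u)=u(f_u,f)+(e_u,e(f)),\quad f\text{ admissible}.
\end{equation}
Put $\alpha_u=X^{1/2}f_u$ and $\beta_u=Y^{1/2}e_u$. The definition of $e_u$, and \eqref{EL} with $f=X^{1/2}v$, give
\begin{equation}\label{ab}
\beta_u+A\alpha_u=\one,\qquad u\alpha_u+A^*\beta_u=g(u)\one .
\end{equation}

Let $S\ge0$ be the self-adjoint operator in $\overline D$ generated by the form $\|Bh\|^2$. Let $Q(u)$ equal $(u+S)^{-1}$ on $\overline D$ and zero on $D^\perp$, and put $N(u)=X^{1/2}Q(u)X^{1/2}$. From \eqref{EL},
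\[
f_u=f_1-(u-1)Q(u)f_1,\qquad g(u)=g(1)+(u-1)(f_u,f_1).
\]
These formulas continue $f_u,\alpha_u,\beta_u$ and $g$ analytically to $\mathbb C\setminus(-\infty,0]$. For $w\ge0$ the function $(u-1)-(u-1)^2/(u+w)=(1+w)(u-1)/(u+w)$ maps the upper half-plane into itself. By the spectral theorem for $S$, we get $\Im g\ge0$ there. Since $g>0$ on $(0,\infty)$, it follows \cite[Theorem 6.2]{ssv} that $g(u)=c_0+c_1u+\int u(u+w)^{-1}d\tau(w)$, where $c_0,c_1\ge0$ and $\tau$ is a positive measure on $(0,\infty)$. Consequently
\begin{equation}\label{theta}
\theta(\la):=g(\la^2)/\la\quad\text{is analytic and}\quad\Re\theta(\la)>0\quad\text{for }\Re\la>0 .
\end{equation}

\begin{lemma}\label{l-id}
For $u\in\mathbb C\setminus(-\infty,0]$ and $v\in L^2(\mu)$ one has
\begin{equation}\label{id}
(u-T)\alpha_u=g(u)\one-A^*\one,\qquad (u-T)N(u)v=Xv-(v,\alpha_u)\one .
\end{equation}
\end{lemma}

\begin{proof}
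By analyticity we may take $u>0$. The first identity follows from \eqref{ab}. For the second, let $h=Q(u)X^{1/2}v$, so that $u(h,h')+(Bh,Bh')=(X^{1/2}v,h')$ for all $h'\in D$. Given $z\in L^2(\mu)$, take $h'=X^{1/2}z-(z,\one)f_u$. By \eqref{comm}, $h'\in D$ and $Bh'=(z,\one)e_u-Y^{1/2}Az$. On the left, the terms containing $(z,\one)$ cancel by \eqref{EL}. What remains is $((u-T)X^{1/2}h,z)=(Xv,z)-(v,\alpha_u)(\one,z)$.
\end{proof}

\subsection{Basic facts about traces and entropy}\label{s-facts}

We use four known results.

\emph{Spectral shift} \cite[Chapter 8]{ya92}. If $T\ge0$ is self-adjoint and $V\ge0$ is of trace class, there is a nonnegative $\Xi\in L^1(0,\infty)$, Krein's function, such that
\begin{equation}\label{krein}
\int\frac{\Xi(w)\,dw}{w-u}=\ln\det\bigl(1+V(T-u)^{-1}\bigr)=\int_0^1\Tr V(T+sV-u)^{-1}ds .
\end{equation}
One has $\Tr(\psi(T+V)-\psi(T))=\int\psi'\,\Xi$ for resolvents $\psi$ and, if $T$ is bounded, for polynomials. The function $\Xi$ has integral $\Tr V$, is additive under successive perturbations, and is at most $1$ if $V$ has rank one. Above the essential spectrum of a bounded $T$, $\Xi(w)$ is the increase in the number of eigenvalues exceeding $w$.

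\emph{Entropy} \cite[Section 5]{ks}. Suppose finite measures $\sigma_n$ converge weakly to $\sigma$ on a compact interval or a circle, and $W\ge0$ is continuous. Then $\limsup\int W\ln\sigma_n'\le\int W\ln\sigma'$. Here and below a prime denotes the density of the absolutely continuous part.

\emph{Bures distance} \cite{uh}. For positive trace class operators, the formula
\[
d(K,K')^2=\Tr K+\Tr K'-2\|K'^{1/2}K^{1/2}\|_1
\]
defines a metric. It equals the minimum of $\|L-L'\|_2$ over all factorizations $K=LL^*$, $K'=L'L'^*$. For any such factorization, $\|K'^{1/2}K^{1/2}\|_1=\|L'^*L\|_1$.

\emph{Hankel operators} \cite{wi}, \cite[Section 2]{pu26}. The Hankel operator of a measure $\mu$ acts in $L^2(0,\infty)$ and has kernel $\int e^{-(s+t)x}d\mu(x)$. Its norm is at most $C\sup_r\mu((0,r])/r$. We call $\mu$ a Carleson measure if this supremum is finite. The Hankel operator of $dx/\pi$ on $(0,\infty)$ is the Carleman operator $\CC$. The Mellin transform turns $\CC$ into multiplication by $1/\cosh\pi k$, $k\in\mathbb R$.

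\section{General case}\label{s-gen}

\subsection{Diagonalization of the FHT}

Let $E$ be the spectral resolution of $T$. Suppose that $w-\psi(u)\one=(u-T)\chi_u$ for all $u>0$, where $\psi$ is continuous and $\|\chi_u\|$ is locally bounded. Split a compact interval $I\subset(0,\infty)$ into $n$ equal parts $I_j$, and pick $u_j\in I_j$. Then
\[
\Bigl\|E(I)w-\sum_j\psi(u_j)E(I_j)\one\Bigr\|^2=\sum_j\|(u_j-T)E(I_j)\chi_{u_j}\|^2\le\frac Cn .
\]
Hence $E(I)w=\psi(T)E(I)\one$. By Lemma~\ref{l-id} this applies to $w=Xv$ with $\psi(u)=(v,\alpha_u)$, and to $w=A^*\one$ with $\psi=g$.

Let $\Pi$ be the projection onto $(\ker A)^\perp$, and let $\rho$ be the spectral measure of $|A|=T^{1/2}$ for the vector $\Pi\one$. We have just shown that the range of the isometry $\psi\mapsto\psi(|A|)\Pi\one$, defined on $L^2(\rho)$, contains every $\Pi Xv$. Since $X$ has dense range, the isometry is onto $(\ker A)^\perp$. Its adjoint $U_1$ satisfies
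\[
(U_1Xv)(\la)=(v,\alpha_{\la^2}),\qquad (U_1A^*\one)(\la)=g(\la^2).
\]
Write the polar decomposition $A=W|A|$ and set $U_2=U_1W^*$, so that $U_1A^*=\la U_2$. By \eqref{comm}, $A^*Yv=(v,\one)\one-XA^*v$. Together with \eqref{ab} this gives $\la\,(U_2Yv)(\la)=(v,\beta_{\la^2})$. We have proved the following theorem.

\begin{theorem}\label{t-diag}
Let $(\mu,\nu)$ be any pair. Put $\phi_1(x,\la)=\alpha_{\la^2}(x)/x$ and $\phi_2(y,\la)=\beta_{\la^2}(y)/(\la y)$. The operators
\[
(U_1f)(\la)=\int\phi_1(x,\la)f(x)\,d\mu(x),\qquad (U_2f)(\la)=\int\phi_2(y,\la)f(y)\,d\nu(y),
\]
defined first on functions vanishing near $0$, extend to partial isometries onto $L^2(\rho)$ with kernels $\ker A$ and $\ker A^*$, respectively. As operators on $L^2(\rho)$,
\[
U_2AU_1^*=\la .
\]
Moreover, $U_1\one=1$ and $U_2\one=\theta$. In particular, $|A|$ has simple spectrum on $(\ker A)^\perp$.
\end{theorem}

Since $Af$ is analytic, both kernels are trivial if each support has an accumulation point in $(0,1]$. If $\mu=\nu$, then $A\ge0$ and $\theta=1$ $\rho$-a.e. In that case $\theta\equiv1$ as soon as $\rho$ has an absolutely continuous part.

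For $\mu=\nu=\mu_0$, the substitution $x\mapsto1/x$ gives Mehler's operator, which is diagonalized by the Mehler-Fock transform with Plancherel measure $k\tanh\pi k\,dk$ (see, e.g., \cite{ya10}). Mehler's formula $\int_1^\infty P_{-1/2+ik}(s)\,ds/(s+t)=\pi P_{-1/2+ik}(t)/\cosh\pi k$ at $t=0$ gives the spectral measure
\begin{equation}\label{free}
d\rho_0=\frac{\pi^2\la^2k\tanh\pi k}{|\Gamma(3/4+ik/2)|^4}\,dk,\qquad\la=\frac1{\cosh\pi k},\quad k>0 .
\end{equation}
Thus $\rho_0'$ is analytic on $(0,1)$ and comparable to $\sqrt{1-\la}$.

\subsection{Sum rule for the spectral measure}

Put $\omega(\la)=\la\arcsech\la$. Then $0\le\omega\le1$ and $\int_0^1\omega=1/2$. We say that a pair is of \emph{Szeg\H o class} if
\begin{itemize}
\item[(i)] the essential spectrum of $|A|$ is $[0,1]$, and the eigenvalues $\la_n>1$ satisfy $\sum(\la_n-1)^{3/2}<\infty$;
\item[(ii)] $\int_0^1\omega(\la)\ln\rho'(\la)\,d\la>-\infty$;
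\item[(iii)] $\int_{\mathbb R}(1+s^2)^{-1}\ln\Re\theta(is)\,ds>-\infty$.
\end{itemize}
For such a pair the absolutely continuous part of $|A|$ is unitarily equivalent to multiplication by $\la$ in $L^2(0,1)$.

Let $\CP[\psi](\la)=\frac1\pi\int_{\mathbb R}\frac{\la\psi(s)\,ds}{\la^2+s^2}$, and define
\[
\Lambda(\la)=\ln\rho'(\la)+\CP[\ln\Re\theta(is)](\la),\qquad Z(\mu,\nu)=\int_0^1\omega\Lambda\,d\la\in[-\infty,\infty).
\]
The contribution of $\theta$ to $Z$ is $\int\tilde\omega(s)\ln\Re\theta(is)\,ds$, where $(1+s^2)\tilde\omega(s)$ is positive and continuous on $\mathbb R\cup\{\infty\}$. Hence $Z>-\infty$ if and only if (ii) and (iii) hold. By Jensen's inequality $\Lambda\le\ln(\theta\rho')$, and by Theorem~\ref{t-diag}, $\int\theta\,d\rho\le(\|\mu\|\|\nu\|)^{1/2}$. A second use of Jensen's inequality gives
\begin{equation}\label{jensen}
Z(\mu,\nu)\le\tfrac14\ln\bigl(4\|\mu\|\|\nu\|\bigr).
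\end{equation}

The function $\Lambda$ does not change when $\mu$ and $\nu$ are interchanged. Indeed, by Theorem~\ref{t-diag} the new spectral measure is $\theta^2\rho$, and the new $\theta$ equals $1/\theta$ $\rho$-a.e. If $\rho'=0$ a.e., both functions $\Lambda$ equal $-\infty$. Otherwise the new $\theta$ equals $1/\theta$ identically. The claim then follows from $\Re(1/\theta)=|\theta|^{-2}\Re\theta$ and $\CP[\ln|\theta(is)|]=\ln\theta$. The latter holds because functions with positive real part are outer.

The next lemma, proved in Section~\ref{s-step}, describes the effect of adding mass away from $0$.

\begin{lemma}\label{l-step}
Let $(\mu,\nu)$ be a pair, $\eta$ a finite measure on $[\e,1]$, and $V=A_\eta^*A_\eta$. Let $\xi(t)=\Xi(t^2)$, $t>0$, where $\Xi$ is Krein's function for $T$ and $V$. Mark the data of $(\mu,\nu+\eta)$ by a tilde.
\begin{itemize}
\item[(a)] $\|\xi\|_{L^n}\le\sum_js_j(A_\eta)^{1/n}$ for $n\ge1$. Also, $2\int t\xi\,dt=\Tr V$ and $\int\xi\,dt=\Tr(\sqrt{T+V}-\sqrt T)$.
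\item[(b)] For a.e. $\la>0$, with the value $-\infty$ allowed,
\begin{equation}\label{step}
\tilde\Lambda(\la)=\Lambda(\la)+4\la\ \pv\int_0^\infty\frac{\xi(t)\,dt}{\la^2-t^2}.
\end{equation}
\item[(c)] If on an open subinterval of $(0,\infty)$ the measure $\rho$ is absolutely continuous with a positive analytic density, then so is $\tilde\rho$.
\end{itemize}
\end{lemma}

\begin{remark}\label{r-leb}
If $\mu$ and $\nu$ coincide with $\mu_0$ near $0$, then \eqref{free} and two applications of (c) show that $\rho$ is purely absolutely continuous on $(0,1)$, with positive density. For Lebesgue measure on $(a_1,0)$ and $(0,a_2)$, $A$ is a compression of the operator for $(\mu_0,\mu_0)$, so $\rho([1,\infty))=0$. This is the case of \cite{kt16,bbkt19}.
\end{remark}

Let $F(t)=\pi\int_1^ts\arccos(1/s)\,ds$ for $t>1$, and $F(t)=0$ for $t\le1$. On bounded subsets of $[1,\infty)$, $F(t)$ is comparable to $(t-1)^{3/2}$. Comparing jumps across $[-1,1]$ shows that $\int_0^1z(z^2-\la^2)^{-1}\arcsech\la\,d\la=\frac\pi2\arcsin\frac1z$. Hence
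\[
\pv\int_0^1\frac{2\la\omega(\la)\,d\la}{\la^2-t^2}=\pi-\frac{\pi^2t}2+F'(t),\qquad t>0 .
\]
Multiply \eqref{step} by $\omega$ and integrate. Since $\xi,\omega\in L^2$, we may interchange the integrals:
\begin{equation}\label{stepZ}
\tilde Z=Z+\int_0^\infty\bigl(2\pi-\pi^2t+2F'(t)\bigr)\xi(t)\,dt .
\end{equation}

Suppose $\mu_\e,\nu_\e\ne0$. We pass from $(\mu_\e,\nu_\e)$ to $(\mu_\e,\nu)$, interchange the measures, and pass from $(\nu,\mu_\e)$ to $(\nu,\mu)$. Let $\xi_1,\xi_2$ be the shift functions of the two steps, and $\xi=\xi_1+\xi_2$. Lemma~\ref{l-step}(a) and \eqref{off} give $2\int t\xi=\|A^\e\|_2^2+O(1)$ and $\int\xi_1=O(1)$.

In the second step the unperturbed operator is $T_2=A'A'^*$ and the perturbation is $V_2=A''A''^*$, where $A',A''$ are the restrictions of $A$ to $L^2(\mu_\e),L^2(\mu^\e)$. Thus $\int\xi_2\le\|A''\|_1\le\|A^\e\|_1+4\|A\|$. Let $\chi$ be the projection onto $L^2(\nu^\e)$. The square root is operator monotone, and consequently $\chi\sqrt K\chi\le(\chi K\chi)^{1/2}$ for $K\ge0$. The same is true for $1-\chi$. Therefore
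\[
\int\xi_2\ge\Tr\chi\sqrt{V_2}\,\chi-\Tr\chi\sqrt{T_2}\,\chi\ge\|A''\|_1-\|(1-\chi)A''\|_1-\|\chi A'\|_1\ge\|A^\e\|_1-8\|A\| .
\]
Substitution into \eqref{stepZ} yields the sum rule
\begin{equation}\label{sum}
Z(\mu,\nu)=Z(\mu_\e,\nu_\e)+\tfrac12\ln\tfrac1\e-\tfrac12\Phi(\e)+2\int F'\xi\,dt+O(1),
\end{equation}
where $O(1)$ is bounded in terms of $\|A\|$ alone. Suppose the essential spectrum of $|A|$ lies in $[0,1]$. Then for $t>1$, $\xi(t)$ is the number of singular values of $A$ above $t$ minus the same number for $A_\e$. Hence
\begin{equation}\label{count}
\int F'\xi\,dt\le\Tr F(|A|),\qquad\text{with equality if }\|A_\e\|\le1 .
\end{equation}

\subsection{Characterization of the Szeg\H o class}

We first bound $\Phi$ from below. Let $h_1(t)=\int e^{-tx}d\mu$, $h_2(t)=\int e^{-ty}d\nu$, and
\[
m_j(t)=\pi th_j(t)=t\int e^{-t|x|}d\mu_j(x),\qquad\CL=L^2((1,\infty),dt/t).
\]
Since $e^{-s}\le2(1+s)^{-2}$, \eqref{A2} gives $t\sqrt{h_1h_2}\le2\|A\|$. Take $\e$ so small that $\mu^\e,\nu^\e\ne0$. Let $L_1,L_2$ be the Laplace transforms from $L^2(\mu^\e),L^2(\nu^\e)$ to $L^2(0,\infty)$. Then $A^\e=L_2^*L_1$, and $K_j=L_jL_j^*$ has kernel $h_j^\e(s+t)$. Put
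\[
h^\e=\sqrt{h_1^\e h_2^\e},\qquad z(t)=\bigl(h_2^\e(2t)/h_1^\e(2t)\bigr)^{1/4},\qquad d_\e=d(zK_1z,z^{-1}K_2z^{-1}).
\]
Both $zL_1$ and $z^{-1}L_2$ have squared Hilbert-Schmidt norm $\frac12\int h^\e$, and $A^\e=(z^{-1}L_2)^*(zL_1)$. Hence
\begin{equation}\label{norms}
d_\e^2=\int_0^\infty h^\e dt-2\|A^\e\|_1,\qquad\text{and also}\qquad\|A^\e\|_2^2=\int_0^\infty t(h^\e)^2dt .
\end{equation}
The function $h^\e$ is uniformly bounded, and $h^\e(t)\le4\|A\|t^{-1}e^{-\e t/2}$. So the ranges $t<1$ and $t>1/\e$ contribute $O(1)$, and
\begin{equation}\label{decomp}
\Phi(\e)=\int_1^{1/\e}(\pi th^\e-1)^2\frac{dt}t+2\pi d_\e^2+O(1).
\end{equation}
Thus $\Phi$ is bounded below. By Fatou's lemma and the boundedness of $m_1m_2$,
\begin{equation}\label{nec}
\liminf_{\e\to0}\Phi(\e)<\infty\quad\Longrightarrow\quad m_1m_2-1\in\CL .
\end{equation}

Suppose the pair is of Szeg\H o class. Then $A$ is not compact, so $\mu_\e,\nu_\e\ne0$ by \eqref{decay}. From \eqref{A2} and \eqref{jensen} we get $Z(\mu_\e,\nu_\e)+\frac12\ln\frac1\e\le C$. Now \eqref{sum} and \eqref{count} give
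\[
\tfrac12\Phi(\e)\le C-Z(\mu,\nu)+2\Tr F(|A|)<\infty,
\]
with a right-hand side independent of $\e$.

Conversely, suppose $\Phi(\e)\le C$ along a sequence $\e\to0$. By \eqref{nec}, $\int th_1h_2\,dt=\infty$, so $A$ is not Hilbert-Schmidt. Hence $\int x^{-2}d\mu=\int y^{-2}d\nu=\infty$, that is, $\e/P_\mu(\e)\to0$ and $\e/P_\nu(\e)\to0$. Define
\[
\gamma=\bigl(P_\mu(\e)/P_\nu(\e)\bigr)^{1/2},\qquad\hat\mu=\mu^\e+\gamma(\mu_0)_\e,\qquad\hat\nu=\nu^\e+\gamma^{-1}(\mu_0)_\e .
\]
By \eqref{A2}, $\gamma P_\nu=\gamma^{-1}P_\mu\le\|A\|$. Therefore $\gamma^{\pm1}\e\to0$, and the first inequality in \eqref{off} shows that the operators $\hat A$ are uniformly bounded.

By scaling, $\hat A_\e$ has norm $1$ and spectral data $\gamma\e\rho_0$ and $\theta\equiv1/\gamma$. So $Z(\hat\mu_\e,\hat\nu_\e)=Z(\mu_0,\mu_0)+\frac12\ln\e$, where $Z(\mu_0,\mu_0)$ is finite by \eqref{free}. Since $\hat A^\e=A^\e$ and $\hat A-\hat A_\e$ is compact, \eqref{sum} and \eqref{count} give $\hat Z-2\Tr F(|\hat A|)\ge-C$. Also $\hat Z\le C$ by \eqref{jensen}. Hence
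\begin{equation}\label{hat}
\hat Z\ge-C,\qquad\Tr F(|A^\e|)\le\Tr F(|\hat A|)\le C .
\end{equation}
As $A^\e\to A$ strongly, the min-max principle shows that the essential spectrum of $|A|$ lies in $[0,1]$ and that $\Tr F(|A|)\le C$.

It remains to pass to the limit in $\hat Z$. Regard $\hat A$ as acting from $L^2(\mu)\oplus L^2(\mu_0)$ to $L^2(\nu)\oplus L^2(\mu_0)$, with the new parts on $(0,\e)$ rescaled into the second summands. Since $\gamma^{\pm1}\e\to0$, the constant functions converge to those of $L^2(\mu)$ and $L^2(\nu)$. For the same reason $\hat Af\to Af$ if $f\in L^2(\mu)$ vanishes near $0$. By uniform boundedness this holds for all $f\in L^2(\mu)$, and likewise for the adjoints. Hence the moments $(\hat T^n\one,\one)$ and $(\hat T^n\hat A^*\one,\one)$ converge. It follows that $\hat\rho\to\rho$ and $\hat\theta\hat\rho\to\theta\rho$ vaguely on $(0,\infty)$. The masses and supports of $\hat\rho$ are bounded, and mass escaping to $0$ does not affect the limiting density.

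A fixed test function $X^{1/2}v$ in \eqref{g}, with $v$ vanishing near $0$, shows that $\hat\theta(1)\le C$. So along a subsequence $\hat\theta\to\theta_*$ locally uniformly, the Herglotz measures converge weakly on $\mathbb R\cup\{\infty\}$, and $\theta_*=\theta$ $\rho$-a.e. Semicontinuity of entropy and \eqref{hat} imply (ii), and (iii) for $\theta_*$. In particular $\rho'>0$ a.e. on $(0,1)$. Hence $\theta_*\equiv\theta$, and the essential spectrum is all of $[0,1]$. We summarize these results as follows.

\begin{theorem}\label{t-sum}
For every pair, $\Phi(\e)$ is bounded below as $\e\to0$, and the following are equivalent:
\begin{itemize}
\item[(A)] $\liminf_{\e\to0}\Phi(\e)<\infty$;
\item[(B)] $\Phi(\e)=O(1)$ as $\e\to0$;
\item[(C)] the pair is of Szeg\H o class, that is, (i), (ii) and (iii) hold.
\end{itemize}
\end{theorem}

\section{Explicit conditions on the weights}\label{s-expl}

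Let $\CD$ be the space of locally absolutely continuous real functions $\varphi$ on $[1,\infty)$ with $t\varphi'\in\CL$. Besides the Laplace averages $m_j$, we need the Gaussian averages
\[
n_j(t)=\frac{2t}{\sqrt\pi}\int e^{-t^2x^2}d\mu_j(x).
\]
For Lebesgue measure, $m_j$ and $n_j$ tend to $1$ exponentially fast. The subordination formula $m_j(t)=\frac12\int_0^\infty n_j(st)e^{-1/(4s^2)}s^{-3}ds$ and Minkowski's inequality give
\begin{equation}\label{sub}
n_1-n_2\in\CL\ \Rightarrow\ m_1-m_2\in\CL,\qquad n_j-1\in\CL\ \Rightarrow\ m_j-1\in\CL .
\end{equation}

Let $\mu,\nu$ be Carleson measures, so that $A$ is bounded, and put $\bar h=(h_1^\e+h_2^\e)/2$. As in \eqref{norms},
\begin{equation}\label{dd}
d(K_1,K_2)^2=\int_0^\infty\bar h\,dt-2\|A^\e\|_1=d_\e^2+\frac12\int_0^\infty\Bigl(\sqrt{h_1^\e}-\sqrt{h_2^\e}\Bigr)^2dt .
\end{equation}
We have $h^\e\le\bar h$ and $0\le m_j-\pi th_j^\e\le C\e t$. Repeating the derivation of \eqref{decomp} with $\bar h$ in place of $h^\e$ gives
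\begin{equation}\label{upper}
\Phi(\e)\le\tfrac12\|m_1+m_2-2\|_\CL^2+2\pi d(K_1,K_2)^2+C .
\end{equation}
The following lemma is proved in Section~\ref{s-bures}.

\begin{lemma}\label{l-bures}
Let $\mu,\nu$ be Carleson measures on $(0,1]$.
\begin{itemize}
\item[(a)] If $\nu\ge c\mu_0$ with $c>0$, and $n_1-n_2\in\CL$, then $d(K_1,K_2)=O(1)$ as $\e\to0$.
\item[(b)] If $\mu,\nu\le C\mu_0$ and $d(K_1,K_2)=O(1)$, then $n_1-n_2\in\CL$.
\end{itemize}
\end{lemma}

Next we show that a slowly varying factor can be moved from one interval to the other.

\begin{lemma}\label{l-gauge}
Let $\mu,\nu\le C\mu_0$, let $\varphi\in\CD$ be bounded, and put $\gamma(x)=e^{-\varphi(1/x)/2}$. The pair $(\gamma\mu,\gamma^{-1}\nu)$ is of Szeg\H o class if and only if $(\mu,\nu)$ is. Its averages are, modulo $\CL$, equal to $e^{-\varphi/2}m_1$, $e^{-\varphi/2}n_1$, $e^{\varphi/2}m_2$ and $e^{\varphi/2}n_2$.
\end{lemma}

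\begin{proof}
Extend $\varphi$ continuously by a constant to $t<1$. Then
\begin{equation}\label{shift}
\int_0^\infty|\varphi(st)-\varphi(t)|^2\frac{dt}t\le\|t\varphi'\|_\CL^2\ln^2s .
\end{equation}
The new $m_1$ differs from $e^{-\varphi/2}m_1$ by at most $C\int_0^\infty e^{-s}|\varphi(t/s)-\varphi(t)|\,ds$, which belongs to $\CL$ by \eqref{shift}. The other averages are handled in the same way.

Let $A_\pm,\Phi_\pm$ correspond to $(\gamma^{\pm1}\mu,\gamma^{\mp1}\nu)$. The three lines theorem, applied to $\zeta\mapsto\gamma(Y)^{-\zeta/2}A^\e\gamma(X)^{\zeta/2}$, gives $2\|A^\e\|_1\le\|A_+^\e\|_1+\|A_-^\e\|_1$. Therefore
\[
\Phi_++\Phi_--2\Phi\le\pi^2\iint\Bigl(\frac{\gamma(x)}{\gamma(y)}+\frac{\gamma(y)}{\gamma(x)}-2\Bigr)\frac{d\mu\,d\nu}{(x+y)^2},
\]
and the right-hand side is finite by \eqref{shift}. Since $\Phi_-$ is bounded below, $\Phi_+$ is bounded whenever $\Phi$ is. The converse follows by applying this to the new pair and $-\varphi$.
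\end{proof}

\begin{theorem}\label{t-expl}
(a) Suppose that near $0$ one has $d\mu_j=w_j\,dx$ with $w_j$ and $1/w_j$ bounded, $j=1,2$. The pair is of Szeg\H o class if and only if
\begin{equation}\label{crit}
m_1m_2-1\in\CL\qquad\text{and}\qquad\ln(n_1/n_2)\in\CL+\CD .
\end{equation}
(b) For an arbitrary pair, the condition $m_1m_2-1\in\CL$ is necessary. It is also sufficient if $\mu=\nu$.

\noindent(c) For arbitrary finite measures, if $n_1-1\in\CL$ and $n_2-1\in\CL$, then $\CH$ is bounded and the pair is of Szeg\H o class.
\end{theorem}

\begin{proof}
(b) Necessity is \eqref{nec}. If $\mu=\nu$, then $\mu$ is Carleson by \eqref{A2}, and \eqref{upper} applies with $K_1=K_2$.

(c) Since $n_j(t)/t$ decreases and $n_j-1\in\CL$, the $n_j$ are bounded. So both measures are Carleson. Apply Lemma~\ref{l-bures}(a) to $(\mu,\mu_0)$ and to $(\nu,\mu_0)$. By the triangle inequality $d(K_1,K_2)=O(1)$. Now use \eqref{sub} and \eqref{upper}.

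(a) A change of the measures away from $0$ changes $\Phi$ by $O(1)$, by \eqref{decay}, and changes the averages by exponentially small terms. So we may assume $c\mu_0\le\mu,\nu\le C\mu_0$. Then $m_j$ and $n_j$ lie between positive constants on $[1,\infty)$.

Assume \eqref{crit}, and choose $\varphi\in\CD$ with $\ln(n_1/n_2)-\varphi\in\CL$. On the intervals $[t,2t]$ the function $\varphi$ has bounded means and bounded oscillation, so it is bounded. By Lemma~\ref{l-gauge} we may therefore assume that $n_1-n_2\in\CL$. Then $m_1-m_2\in\CL$ by \eqref{sub}. Together with $m_1m_2-1\in\CL$ this gives $m_1+m_2-2\in\CL$. Lemma~\ref{l-bures}(a) and \eqref{upper} show that $\Phi$ is bounded.

Conversely, let the pair be of Szeg\H o class. The first condition in \eqref{crit} holds by (b), and $d_\e=O(1)$ by \eqref{decomp}. The functions $z^{\pm1}$ and the operators $K_j$ are uniformly bounded. Since $\|LL^*-L'L'^*\|_2\le(\|L\|+\|L'\|)\|L-L'\|_2$, we get $\|zK_1z-z^{-1}K_2z^{-1}\|_2\le C$. Put $q=\ln(h_1/h_2)$, a bounded smooth function on $[0,\infty)$. As $\e\to0$, the kernel of the last operator tends to
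\[
2\sqrt{h_1h_2}\,(s+t)\ \sinh\Bigl(\frac{q(s+t)}2-\frac{q(2s)+q(2t)}4\Bigr).
\]
By Fatou's lemma,
\[
\iint_{s+t>1}\Bigl|q(s+t)-\frac{q(2s)+q(2t)}2\Bigr|^2\frac{ds\,dt}{(s+t)^2}<\infty .
\]
Let $\varphi(\tau)=\tau^{-1}\int_0^\tau q$ and $b=\tau\varphi'=q-\varphi$. Averaging over the segment $s+t=\tau$ shows that
\[
q(\tau)-\varphi(2\tau)=b(\tau)-\int_\tau^{2\tau}b(s)\frac{ds}s
\]
belongs to $\CL$. It is also $O(\tau)$ as $\tau\to0$. The integral operator on the right has norm at most $\ln2<1$ both in $L^\infty(0,\infty)$ and in $L^2((0,\infty),d\tau/\tau)$. Since $b$ is bounded, the Neumann series gives $b\in\CL$. Thus $\varphi\in\CD$ is bounded and $\ln(m_1/m_2)-\varphi\in\CL$.

Apply Lemma~\ref{l-gauge} with this $\varphi$. The new pair is of Szeg\H o class, so its $d_\e$ is bounded, and it has $m_1-m_2\in\CL$. For this pair the last integrand in \eqref{dd} is at most $C(|m_1-m_2|^2+\e^2t^2)/t$ on $(1,1/\e)$, and the rest of that integral is $O(1)$. Lemma~\ref{l-bures}(b) gives $n_1-n_2\in\CL$ for the new pair. For the original pair this means $\ln(n_1/n_2)-\varphi\in\CL$.
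\end{proof}

\begin{corollary}\label{c-L2}
Suppose that
\begin{equation}\label{dini}
\int_0^1\Bigl(\frac{\mu_j([-r,r])}r-1\Bigr)^2\frac{dr}r<\infty,\qquad j=1,2 .
\end{equation}
Then $\CH$ is bounded, the pair is of Szeg\H o class, and $|\CH|$ has simple absolutely continuous spectrum $[0,1]$. This applies to $d\mu_j=w_j\,dx$ if $w_j-1\in L^p(dx/|x|)$ with $1\le p\le2$.
\end{corollary}

\begin{proof}
Let $v_j(r)=\mu_j([-r,r])/r$. Then $n_j(t)=\frac4{\sqrt\pi}\int_0^\infty s^2e^{-s^2}v_j(s/t)\,ds$, so \eqref{dini} implies $n_j-1\in\CL$. The last assertion follows from Young's inequality for convolution on the multiplicative group.
\end{proof}

Condition \eqref{dini} allows purely atomic measures. Weights of Szeg\H o class need not have limits at $0$. For example, Lemma~\ref{l-gauge} covers $w_1(-x)=1/w_2(x)=2+\sin\ln\ln(e/x)$.

\section{Absence of absolutely continuous spectrum for $p>2$}\label{s-abs}

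Fix $p>2$. Let $\mathcal W$ be the set of weights $1\le w\le2$ on $(0,1]$ with $w-1\in L^p(dx/x)$. It is complete in the metric of $L^p(dx/x)$. Take $\mu=\nu=w\mu_0$. Denote the spectral measure by $\rho_w$, and the Hankel operator of $w\mu_0$ by $K_w$.

The operator $A$ is unitarily equivalent to $\sqrt wA_0\sqrt w$, where $A_0$ corresponds to $w=1$, and $\one$ corresponds to $\sqrt w$. So $\rho_w$ converges vaguely whenever $w$ converges in Lebesgue measure. Fix a compact interval $I\subset(0,1)$ and put
\[
J(w)=\int_I\sqrt{\rho_w'}\,d\la=\inf_\psi\frac12\Bigl(\int\psi\,d\rho_w+\int_I\frac{d\la}\psi\Bigr)\le1 .
\]
The infimum is over continuous $\psi\ge0$ that have compact support in $(0,\infty)$ and are positive on $I$. Hence the sets $\{J<\delta\}$ are open. We show that they are dense.

Let $w\in\mathcal W$ equal $1$ near $0$; such weights are dense. Write $\la=1/\cosh\pi k$, and fix $0<b\le\ln2$ so small that $\sin kb\ne0$ on $I$. For $0<a\le1$ and small $\e$, let $w_\e=w+a\one_{[\e,e^b\e]}$. By Remark~\ref{r-leb}, both weights have $\rho'>0$ on $(0,1)$, and so $\theta\equiv1$. Two applications of Lemma~\ref{l-step} give
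\[
\rho'_{w_\e}=e^{\ell_\e}\rho'_w,\qquad\ell_\e(\la)=4\la\ \pv\int_0^2\frac{\xi_\e(t)\,dt}{\la^2-t^2},
\]
where $\xi_\e$ is the sum of the two shift functions. By \eqref{decay} with $\delta=2\e$ and the theorem of M.~Riesz, $\|\xi_\e\|_{L^n}+\|\ell_\e\|_{L^n}\le C_n$ for $n\ge2$, uniformly in $w,a,\e$.

We now find the weak limit of $\ell_\e$. Let $V_\e$ be the Hankel operator of $dx/\pi$ on $[\e,e^b\e]$. The trace formula and cyclicity of the trace give
\[
\int\xi_\e(t)\,(t^{2n})'\,dt=\Tr\bigl[(K_w+aV_\e)^{2n}-K_w^{2n}\bigr].
\]
A dilation turns $V_\e$ into the fixed trace class operator $V_1$, and turns $K_w$ into operators that converge strongly to $\CC$. Hence $\xi_\e$ converges weakly in $L^2$ to Krein's function for $\CC$ and $aV_1$. By \eqref{krein}, $\ell_\e$ converges weakly to
\[
\ell(\la)=2\ln\Bigl|\frac{\Delta(-\la)}{\Delta(\la+i0)}\Bigr|,\qquad\Delta(z)=\det\bigl(1+aV_1(\CC-z)^{-1}\bigr).
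\]
(A ratio of determinants at opposite points also occurs in \cite{pu26}.)

Let $z=1/\cos\zeta$ with $0<\Re\zeta<\pi$. In the variable $\ln x$ we have $\Delta(z)=\det(1-aM_\zeta)$, where $M_\zeta$ is the compression to $L^2(0,b)$ of the convolution with symbol $\cos\zeta/(\cosh\pi k-\cos\zeta)$. Its kernel is $M_\zeta(s-t)$, where
\[
M_\zeta(t)=\cot\zeta\,\frac{\sinh((1-\zeta/\pi)t)}{\pi\sinh t}.
\]
The points $\la+i0$ and $-\la$ correspond to $\zeta=i\pi k$ and $\pi-i\pi k$. The kernel stays smooth there, so $M_\zeta$ is continuous in trace norm. For $\zeta=i\pi k$, the number $M_\zeta(0)-M_{\pi-\zeta}(0)=\pi^{-1}\cot\zeta$ is imaginary, and
\[
\Re\bigl(M_\zeta(t)^2-M_{\pi-\zeta}(t)^2\bigr)=-\pi^{-2}\coth^2(\pi k)\cos2kt .
\]
Expanding the determinants in $a$, we obtain for small $a$, uniformly on $I$,
\begin{equation}\label{ell}
\ell(\la)=-a^2\Bigl(\frac{\coth\pi k\,\sin kb}{\pi k}\Bigr)^2+O(a^3)\le-ca^2 .
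\end{equation}

There is an absolute constant $C_0\ge1$ such that $e^x-1-x\le C_0R(e^{x/2}-1)^2$ for all $R\ge1$ and $x\ge-R$. For $x<-R$ the left-hand side is at most $|x|^nR^{1-n}$. With $\kappa=1/(2C_0R)$ it follows that
\[
e^{x/2}-1\le(\tfrac12-\kappa)(e^x-1)+\kappa x+\kappa|x|^nR^{1-n},\qquad x\in\mathbb R .
\]
Substitute $x=\min(\ell_\e,x_0)$ with $x_0>0$, multiply by $\sqrt{\rho_w'}$, and integrate over $I$. Since $\rho_{w_\e}\to\rho_w$ vaguely, every weak-$*$ limit of $e^x$ as $\e\to0$ is at most $1$. The truncation changes the left-hand side by at most $|\{\ell_\e>x_0\}|^{1/2}\le C/x_0$. Letting $\e\to0$ and then $x_0\to\infty$, and using \eqref{ell}, we get
\[
\limsup_{\e\to0}J(w_\e)\le J(w)-\kappa\bigl(ca^2J(w)-C_n'R^{1-n}\bigr).
\]

Choose $0<\tau<p-2$, $R=a^{-\tau}$, and $n$ with $\tau(n-1)\ge3$. Given $\delta>0$, take $a$ small. As long as $J(w)\ge\delta$, one more bump lowers $J$ by at least $c'\delta a^{2+\tau}$, with $c'>0$ independent of $w$. After $O(a^{-2-\tau})$ disjoint bumps we reach $J<\delta$. The $p$-th power of the distance from the initial weight is $O(a^{p-2-\tau})$, which tends to $0$ with $a$. This proves density.

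By Baire's theorem, a dense $G_\delta$ set of weights has $\rho_w'=0$ a.e. on $(0,1)$. Finally, $\int_0^r(w-1)\,dx=o(r)$ for every $w\in\mathcal W$. So the Hankel operator of $(w-1)\mu_0$ is compact, and the essential spectrum of $A$ is $[0,1]$. We have proved the following result.

\begin{theorem}\label{t-sharp}
For every $p>2$ there are even weights $1\le w\le2$ on $(-1,1)$, with $\|w-1\|_{L^p(dx/|x|)}$ arbitrarily small, such that for $d\mu_j=w\,dx$ the operator $|\CH|$ has essential spectrum $[0,1]$ and no absolutely continuous spectrum.
\end{theorem}

\section{Validity of the step-by-step formula}\label{s-step}

In this section we prove Lemma~\ref{l-step}. We begin with (a). Split $V$ into rank-one operators with norms $v_j=s_j(A_\eta)^2$, and add them one at a time. Then $\Xi=\sum\Xi_j$ with $0\le\Xi_j\le1$. By \eqref{krein}, $\int\Xi_j(w)(w+t^2)^{-1}dw\le\ln(1+v_j/t^2)$. Integrating over $t>0$ gives $\int\Xi_j(t^2)\,dt\le\sqrt{v_j}$, and the $L^n$ bound follows. This argument does not require $T$ to be bounded. The formula for $2\int t\xi$ is the identity $\int\Xi=\Tr V$. The formula for $\int\xi$ follows by taking traces in
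\[
\sqrt{T+V}-\sqrt T=\frac2\pi\int_0^\infty t^2\bigl[(T+t^2)^{-1}-(T+V+t^2)^{-1}\bigr]dt,
\]
where the integrand is nonnegative.

For (b) and (c), consider the pairs $(\mu,\nu+s\eta)$, $0\le s\le1$. Put $c_y(x)=1/(x+y)$. Then $T_s=T+sV$ with $V=\int(\cdot,c_y)c_y\,d\eta$. The space $D$ and the set of admissible functions do not depend on $s$. We have $S_s=S+sV'$, where $V'$ is the compression to $\overline D$ of $\int(\cdot,X^{1/2}c_y)X^{1/2}c_y\,d\eta/y$. The eigenvalues of $V'$ are at most $v_j/\e$. Let $\xi_*(t)$ be Krein's function for $S$ and $V'$, evaluated at $t^2$. By \eqref{decay} and the argument above, $\xi,\xi_*\in L^1\cap L^2$.

Suppressing the index $s$, define for nonreal $u$
\[
R=(u-T)^{-1},\qquad\mathfrak m=(R\one,\one),\qquad G_y=(R\one,c_y),\qquad\kappa_y=\frac{1-(\alpha_u,c_y)}y .
\]
The minimizer in \eqref{g} is $f_{u,s}=f_{u,0}+sQ_s(u)\int\kappa_{y,0}X^{1/2}c_y\,d\eta$. So all these quantities are smooth in $s$ and analytic in $u$. Differentiating the resolvent and the minimum \eqref{g}, and continuing analytically in $u$, we find
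\begin{equation}\label{ric}
\partial_s\mathfrak m=\int G_y^2\,d\eta,\qquad\partial_sg=\int y\kappa_y^2\,d\eta .
\end{equation}
Since $Xc_y=\one-yc_y$, the second identity in \eqref{id} gives $Rc_y=\kappa_yR\one-Nc_y/y$. Pairing this with $\one$ and with $c_y$, and using the first identity in \eqref{id}, we obtain
\begin{gather}
G_y=\kappa_y\mathfrak m-(Nc_y,\one)/y,\qquad y\kappa_y=1+(RA^*\one,c_y)-G_yg,\label{lin}\\
\kappa_yG_y=(Rc_y,c_y)+(Nc_y,c_y)/y .\label{prod}
\end{gather}

By \eqref{lin}, both equations \eqref{ric} are Riccati equations $\partial_sz=b_2z^2-2b_1z+b_0$.
\begin{itemize}
\item For $z=\mathfrak m$, the coefficients are analytic in $\mathbb C\setminus(-\infty,0]$ and real on $(0,\infty)$, and $b_2z-b_1=\int\kappa_yG_y\,d\eta$.
\item For $z=g$, the coefficients are analytic in $\mathbb C\setminus[0,\infty)$ and real on $(-\infty,0)$, and $b_2z-b_1=-\int\kappa_yG_y\,d\eta$.
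\end{itemize}
Put $\zeta=\exp(-\int_0^s(b_2z-b_1))$. Then
\[
\partial_s\binom{z\zeta}{\zeta}=\begin{pmatrix}-b_1&b_0\\-b_2&b_1\end{pmatrix}\binom{z\zeta}{\zeta}.
\]
The fundamental matrix $(t_{ij})$ at $s=1$ has determinant $1$. It is analytic near the half-axis in question and real on it. At $s=1$ we have $\zeta=t_{21}z_0+t_{22}$ and $z_1=(t_{11}z_0+t_{12})/\zeta$. Hence the boundary values satisfy
\begin{equation}\label{im}
\Im z_1=|\zeta|^{-2}\Im z_0\qquad\text{a.e. on that half-axis}.
\end{equation}
Under the assumption of (c), $\mathfrak m$ at $s=0$ continues analytically across the corresponding interval and has nonzero imaginary part on it. Then $\zeta\ne0$ there, and $\mathfrak m$ at $s=1$ has the same properties. This proves (c).

Let $\Psi(u)=\int_0^1\int\kappa_yG_y\,d\eta\,ds$. By \eqref{prod} and \eqref{krein},
\begin{equation}\label{Psi}
\Psi(\la^2)=\int_0^\infty\frac{2t\,\xi(t)\,dt}{\la^2-t^2}+\int_0^\infty\frac{2t\,\xi_*(t)\,dt}{\la^2+t^2}.
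\end{equation}
We have $\Im\mathfrak m(\la^2+i0)=-\pi\rho'(\la)/(2\la)$ and $\Im g(-s^2+i0)=|s|\Re\theta(is)$ almost everywhere. So \eqref{im} gives
\[
\tilde\rho'(\la)=e^{2\Re\Psi(\la^2+i0)}\rho'(\la),\qquad\Re\tilde\theta(is)=e^{-2\Re\Psi(-s^2+i0)}\Re\theta(is),
\]
and therefore
\[
\tilde\Lambda(\la)=\Lambda(\la)+2\Re\Psi(\la^2+i0)-2\CP[\Re\Psi(-s^2+i0)](\la).
\]
The second term in \eqref{Psi} is the Cauchy integral of an $L^2$ function on the imaginary $\la$-axis. It belongs to $H^2$ of the right half-plane, so it is reproduced by $\CP$ and cancels. For the first term we use $\CP[2t/(s^2+t^2)](\la)=2/(\la+t)$ and
\[
\frac{2t}{\la^2-t^2}+\frac2{\la+t}=\frac{2\la}{\la^2-t^2}.
\]
This gives \eqref{step} and completes the proof.

\section{Validity of the estimates for the Bures distance}\label{s-bures}

Here we prove Lemma~\ref{l-bures}. Let $\delta=\mu^\e-\nu^\e$ and
\[
\mathcal E_\e=\iint\frac{d\delta(x)\,d\delta(y)}{x^2+y^2}=\frac1{2\pi}\int_0^\infty(n_1^\e-n_2^\e)^2\frac{dt}t .
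\]
The Carleson condition gives $|n_j-n_j^\e|\le C\e t$ and $n_j^\e(t)\le Ce^{-\e^2t^2/2}$. Hence $\mathcal E_\e=O(1)$ if and only if $n_1-n_2\in\CL$.

The unitary Mellin transform maps $e^{-tx}$ to $(2\pi)^{-1/2}\Gamma(\frac12+ik)x^{-1/2-ik}$. Write $\la=1/\cosh\pi k$, $\la'=1/\cosh\pi k'$, and $\hat\delta(v)=\int x^{-1-iv}d\delta$. In the Mellin representation, $K_1-K_2$ has a kernel $\Delta(k,k')$ with $|\Delta|^2=\frac14\la\la'|\hat\delta(k-k')|^2$. Therefore
\begin{equation}\label{chi}
\iint\frac{2|\Delta|^2}{\la+\la'}\,dk\,dk'=\frac14\int\frac{|\hat\delta(v)|^2\,dv}{\cosh(\pi v/2)}=\mathcal E_\e .
\end{equation}
For a self-adjoint Hilbert-Schmidt operator $G$ we have $\Tr G\CC G=\frac12\iint(\la+\la')|G(k,k')|^2$. So by the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
|\Tr(K_1-K_2)G|^2\le\mathcal E_\e\,\Tr G\CC G .
\end{equation}

To prove (b), let $G$ have kernel $2\Delta/(\la+\la')$ for $|k|,|k'|\le n$, and zero elsewhere. Then $\Tr(K_1-K_2)G=\Tr G\CC G$, and by \eqref{chi} this number increases to $\mathcal E_\e$ as $n\to\infty$. Choose factorizations $K_1=LL^*$, $K_2=L'L'^*$ with $\|L-L'\|_2=d(K_1,K_2)$. Since $K_j\le C\CC$,
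\[
\Tr(K_1-K_2)G\le\|L-L'\|_2\bigl(\|GL\|_2+\|GL'\|_2\bigr)\le2d(K_1,K_2)\bigl(C\Tr G\CC G\bigr)^{1/2}.
\]
Thus $\mathcal E_\e\le4C\,d(K_1,K_2)^2$, which proves (b).

To prove (a), assume $c\le1$. Let $K_{\rm out}$ be the Hankel operator of $dx/\pi$ on $(0,\e)\cup(1,\infty)$, so that $K_2+K_{\rm out}\ge c\,\CC$. Let $\chi$ be the projection onto $L^2(1,1/\e)$, and put $K_j'=\chi(K_j+K_{\rm out})\chi$. Comparing the factors $(L_j,0)$ and $(\chi L_j,\chi K_{\rm out}^{1/2})$ gives
\begin{equation}\label{trunc}
d(K_j,K_j')^2\le\Tr(1-\chi)K_j+\Tr\chi K_{\rm out}\chi=O(1).
\end{equation}

Let $P\le\chi$ be a finite rank projection, and put $B_j=PK_j'P$. On the range of $P$ the matrix $B_2$ is positive definite. So there is a self-adjoint matrix $G\ge-1$ with $(1+G)B_2(1+G)=B_1$. Put $\Theta=\Tr GB_2G$. The factors $(1+G)B_2^{1/2}$ and $B_2^{1/2}$ show that $d(B_1,B_2)^2\le\Theta$. On the other hand, by \eqref{cs},
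\[
\Theta\le\Tr B_2G^2(2+G)=\Tr(K_1-K_2)G\le(\mathcal E_\e\Theta/c)^{1/2}.
\]
Hence $d(B_1,B_2)^2\le\mathcal E_\e/c$. Letting $P$ increase to $\chi$, we obtain the same bound for $d(K_1',K_2')^2$. Together with \eqref{trunc} and the triangle inequality, this proves (a).

\begin{thebibliography}{99}
\bibitem{ak14} R. Al-Aifari and A. Katsevich, Spectral analysis of the truncated Hilbert transform with overlap, SIAM J. Math. Anal. 46 (2014).
\bibitem{bbkt19} M. Bertola, E. Blackstone, A. Katsevich and A. Tovbis, Diagonalization of the finite Hilbert transform on two adjacent intervals: the Riemann-Hilbert approach, arXiv:1909.08870.
\bibitem{bbkt22} M. Bertola, E. Blackstone, A. Katsevich and A. Tovbis, Singular limits of certain Hilbert-Schmidt integral operators, arXiv:2210.10002.
\bibitem{bkt22} M. Bertola, A. Katsevich and A. Tovbis, On the spectral properties of the Hilbert transform operator on multi-intervals, J. Spectr. Theory 12 (2022), 339--379.
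\bibitem{dk} P. Deift and R. Killip, On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, Comm. Math. Phys. 203 (1999).
\bibitem{how} J. S. Howland, Spectral theory of operators of Hankel type I, II, Indiana Univ. Math. J. 41 (1992).
\bibitem{hyt} T. P. Hyt\"onen, The two-weight inequality for the Hilbert transform with general measures, arXiv:1312.0843.
\bibitem{kt12} A. Katsevich and A. Tovbis, Finite Hilbert transform with incomplete data: null-space and singular values, Inverse Problems 28 (2012).
\bibitem{kt16} A. Katsevich and A. Tovbis, Diagonalization of the finite Hilbert transform on two adjacent intervals, arXiv:1511.01967.
\bibitem{ks} R. Killip and B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, Ann. of Math. 158 (2003).
\bibitem{mpt} A. V. Megretskii, V. V. Peller and S. R. Treil, The inverse spectral problem for self-adjoint Hankel operators, Acta Math. 174 (1995).
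\bibitem{pe} D. B. Pearson, Singular continuous measures in scattering theory, Comm. Math. Phys. 60 (1978).
\bibitem{pu26} A. Pushnitski, Eigenfunctions of positive integral Hankel operators, arXiv:2606.08264.
\bibitem{pt25} A. Pushnitski and S. Treil, Inverse spectral problems for positive Hankel operators, arXiv:2503.22189.
\bibitem{ssv} R. L. Schilling, R. Song and Z. Vondra\v cek, Bernstein Functions, 2nd ed., de Gruyter, 2012.
\bibitem{si} B. Simon, Operators with singular continuous spectrum: I. General operators, Ann. of Math. 141 (1995).
\bibitem{uh} A. Uhlmann, The ``transition probability'' in the state space of a $*$-algebra, Rep. Math. Phys. 9 (1976).
\bibitem{wi} H. Widom, Hankel matrices, Trans. Amer. Math. Soc. 121 (1966).
\bibitem{ya92} D. R. Yafaev, Mathematical Scattering Theory: General Theory, Amer. Math. Soc., 1992.
\bibitem{ya10} D. R. Yafaev, A commutator method for the diagonalization of Hankel operators, Funct. Anal. Appl. 44 (2010).
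\bibitem{ya13} D. R. Yafaev, Spectral and scattering theory for perturbations of the Carleman operator, Algebra i Analiz 25 (2013), no. 2, 251--278.
\end{thebibliography}

\end{document}
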